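\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IA}{\mathbb A}
\newcommand{\IP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\td}{\operatorname{trdeg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\title{Rigidity of orderings and real places of real function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a finitely generated formally real extension of $\IR$ of transcendence degree at least two. We prove that the space of real places of $K$, together with the positivity sets of the elements of $K$, determines $K$ up to monoreal extensions, that is, up to finite extensions to which every ordering lifts uniquely. The same holds for the space of orderings and for the reduced Witt ring. More generally, every open morphism between the spaces of orderings of such fields comes from a field embedding into a monoreal extension. We deduce that every Witt equivalence between such fields is induced by a unique field isomorphism. The reconstruction from orderings fails in one variable, and it fails over the real algebraic numbers.
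\end{abstract}
\maketitle

\section{Introduction}

A {\em real function field} is a finitely generated formally real extension $K$ of $\IR$. Its transcendence degree over $\IR$ is written $\td K$. Two compact Hausdorff spaces are attached to $K$. The {\em space of orderings} $X(K)$ has as a subbase the {\em Harrison sets}
$$H(f)=\{\sigma\in X(K):f>_\sigma0\},\qquad f\in K^*.$$
The {\em space of real places} $M(K)$ consists of the places $K\to\IR\cup\{\infty\}$, with the topology of pointwise convergence. Taking standard parts gives a continuous surjection $\lambda:X(K)\to M(K)$. We call $\lambda(H(f))$ the {\em positivity set} of $f$.

A {\em morphism} $X(L)\to X(K)$ is a map under which the preimage of every Harrison set is a Harrison set. Two fields have isomorphic spaces of orderings exactly when their reduced Witt rings are isomorphic, see \cite{Mar}.

For $K=\IR(x_1,\dots,x_n)$ the space $M(K)$ is the graphoid of the family of all rational functions \cite[Theorem 3.2]{BKKMP}. Banakh and Potyatynyk \cite{BP} showed that for $n=2$ this graphoid has covering dimension $2$. Their work belongs to the programme, going back to Becker and Gondard \cite{BG}, of relating the algebra of a field to the topology of its real places. We consider the reconstruction question in this programme.

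\begin{problem}\label{prob}
To what extent is a real function field $K$ determined by $M(K)$ with its positivity sets, or by $X(K)$ with its Harrison sets?
\end{problem}

In one variable very little survives. Every increasing homeomorphism of $\IR$ induces an automorphism of $X(\IR(x))$. By a theorem of Koprowski \cite{Kop}, generalized in \cite{GH}, all real function fields in one variable even have isomorphic Witt rings.

One ambiguity is present in any number of variables. Following Fichou, Monnier and Quarez \cite{FMQ}, a finite extension $E/K$ is called {\em monoreal} if each ordering of $K$ has exactly one extension to $E$. An example is $\IR(\sqrt[3]x,y)/\IR(x,y)$. Such extensions change neither of the two spaces (Lemma~\ref{l:mono}). Our main theorem says that from two variables on there is no other ambiguity.

\begin{theorem}\label{main1}
For real function fields $K,L$ with $\td K\ge2$ the following conditions are equivalent:
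\begin{enumerate}
\item some homeomorphism $M(K)\to M(L)$ carries the family of positivity sets onto the family of positivity sets;
\item the families of Harrison sets of $K$ and $L$, ordered by inclusion, are isomorphic;
\item the spaces of orderings $X(K)$ and $X(L)$ are isomorphic;
\item $K$ and $L$ have a common finite monoreal extension.
\end{enumerate}
\end{theorem}

This follows from a description of all open morphisms.

\begin{theorem}\label{main2}
Let $K,L$ be real function fields with $\td K\ge2$. A map $\theta:X(L)\to X(K)$ is an open morphism if and only if there are a finite monoreal extension $E/L$ and an embedding $\iota:K\to E$ such that
$$\theta(\tau|L)=\iota^*\tau\quad\mbox{for all }\tau\in X(E).$$
If $E$ is required to be generated by $L$ and $\iota(K)$, then $(E,\iota)$ is unique up to a unique isomorphism over $L$.
\end{theorem}

The full Witt ring removes the monoreal ambiguity. A {\em Harrison map} is a homomorphism $t:K^*/K^{*2}\to L^*/L^{*2}$ such that $t(-1)=-1$ and the form $\langle t(a),t(b)\rangle$ represents $1$ whenever $\langle a,b\rangle$ does. It induces a morphism $\theta_t:X(L)\to X(K)$ with $\theta_t^{-1}(H(f))=H(t(f))$. A {\em Witt equivalence} is a bijective Harrison map whose inverse is a Harrison map. By Harrison's criterion \cite{Har}, one exists if and only if the Witt rings of $K$ and $L$ are isomorphic.

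\begin{theorem}\label{main3}
Let $K,L$ be real function fields with $\td K\ge2$. Every Harrison map $t$ for which $\theta_t$ is open is induced by a unique embedding $K\to L$. Every Witt equivalence is induced by a unique isomorphism. In particular, $K$ and $L$ have isomorphic Witt rings if and only if they are isomorphic.
\end{theorem}

Together with Koprowski's theorem, this classifies all real function fields up to Witt equivalence. By \cite[Theorem 3.8]{MS}, the Witt ring of a formally real field is determined by a characteristic quotient of exponent at most $4$ of its absolute Galois group. So this quotient, too, determines $K$ among real function fields when $\td K\ge2$.

The next theorem shows that the Harrison sets are needed, that they distinguish continuum many fields, and that the ground field matters. For $a>1$ let $C_a$ be the elliptic curve $y^2=x(x-1)(x-a)$.

\begin{theorem}\label{main4}
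\begin{enumerate}
\item For real function fields $K,L$, the topological spaces $X(K)$ and $X(L)$ are homeomorphic if and only if $\td K=\td L$.
\item For each $n\ge2$ the fields $\IR(C_a)(t_1,\dots,t_{n-1})$ have continuum many pairwise non-isomorphic spaces of orderings.
\item Let $R$ be the field of real algebraic numbers. The fields $R(C_a)(t)$, $1<a\in R$, all have isomorphic spaces of orderings, although those with $a=2$ and $a=3$ have no common finite monoreal extension.
\end{enumerate}
\end{theorem}

G{\l}adki and Marshall \cite{GM1}, \cite{GM2} obtained valuation-theoretic invariants of Witt equivalence for function fields over global and local fields. The closest relative of Theorem~\ref{main3} is the recent reconstruction of function fields over algebraically closed fields from mod-$\ell$ Milnor K-theory \cite{OAI}, which follows work of Bogomolov and Tschinkel \cite{BT} and Topaz \cite{Top}. In Theorems~\ref{main1} and \ref{main2} the data are much coarser, since all sums of squares are factored out. Monoreal extensions play the role that purely inseparable extensions play in \cite{OAI}.

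The four theorems are proved in Sections~\ref{s:t12}--\ref{s:t4}. They rest on Theorem~\ref{local}, which says that a partial continuous map to the plane is somewhere algebraic if it pulls lines back to algebraic hypersurfaces. A related rationality theorem for smooth maps taking lines into hyperplanes is due to Timorin \cite{Tim}. Here no smoothness is available. To pass from differentiability almost everywhere to differentiability everywhere we use a device from the regularity theory of functional equations, see \cite{Jar}.

\section{Preliminaries}

\subsection{Notation and terminology}
Embeddings of real function fields are understood to be $\IR$-linear. A {\em model} of $K$ is a smooth irreducible affine $\IR$-variety $V$ with function field $K$. It is geometrically irreducible, and $V(\IR)$ is a non-empty manifold of dimension $\td K$ whose non-empty open subsets are Zariski dense.

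A {\em Nash map} is a semialgebraic analytic map. A semialgebraic map on an open set is Nash on a dense open subset. For a non-empty connected open semialgebraic set $N\subset V(\IR)$, let $\M(N)$ be the fraction field of the ring of Nash functions on $N$. It is an algebraic extension of $K$. Our reference for semialgebraic geometry is \cite{BCR}. Balls are open and non-empty.

\subsection{Orderings and semialgebraic sets}\label{ss:ord}
By the Artin--Lang theorem \cite[\S7.6]{BCR}, there is a surjective Boolean homomorphism $S\mapsto[S]$ from the semialgebraic subsets of $V(\IR)$ to the clopen subsets of $X(K)$. It sends $\{f>0\}$ to $H(f)$, and its kernel consists of the nowhere dense sets.

For $p\in V(\IR)$ let $X_p$ be the intersection of the sets $[N]$ over all semialgebraic neighborhoods $N$ of $p$. It is non-empty by compactness. If $\sigma\in X_p$ and $f$ is regular at $p$, then $\lambda(\sigma)(f)=f(p)$. If $D$ is dense in an open semialgebraic set $N$, then $\bigcup_{p\in D}X_p$ is dense in $[N]$.

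Call $f\in K$ {\em bounded} if it is finite at every real place. Then $\hat f(\sigma)=\lambda(\sigma)(f)$ is a continuous real function on $X(K)$, non-negative on $H(f)$ and non-positive on $H(-f)$. Each $g\in K$ is the quotient of the bounded elements $g/(1+g^2)$ and $1/(1+g^2)$.

We also need the following observation. {\em If $f$ has odd order along a prime divisor $Y\subset V$, then $f$ takes both signs in every neighborhood of every smooth real point of $Y$.} Indeed, near a general real point of $Y$ in such a neighborhood, $f$ is a unit times an odd power of a local coordinate.

\subsection{Monoreal extensions}
For a finite extension $E/K$, the extensions of $\sigma\in X(K)$ to $E$ correspond to the $K$-embeddings of $E$ into the real closure $R_\sigma$. If $Z\to V$ is a finite \'etale morphism of models, then the orderings with exactly $j$ extensions form the set $[S_j]$, where $S_j\subset V(\IR)$ consists of the points with exactly $j$ real preimages. This is Tarski's principle applied to the minimal polynomial of a primitive element.

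\begin{lemma}\label{l:mono}
Let $E/K$ be a finite monoreal extension of real function fields. Restriction gives an isomorphism $X(E)\to X(K)$ and a homeomorphism $M(E)\to M(K)$ matching the positivity sets.
\end{lemma}

\begin{proof}
The first map is a bijective morphism. Since $E\otimes_KR_\sigma\cong R_\sigma\times R_\sigma(i)^j$, each $g\in E^*$ has the same sign as its norm $N_{E/K}(g)$ at every ordering. So the inverse is a morphism too.

The second map is therefore a continuous surjection that matches positivity sets. Let $\eta\in M(E)$ restrict to $\xi$. Their value groups $\Gamma_\xi\subset\Gamma_\eta$ are torsion-free of finite rational rank, and the index is finite. Hence $\Gamma_\xi/2\Gamma_\xi$ and $\Gamma_\eta/2\Gamma_\eta$ have the same finite order. By the Baer--Krull theorem \cite{Lam}, this is the cardinality of both $\lambda^{-1}(\xi)$ and $\lambda^{-1}(\eta)$. So the injection $\lambda^{-1}(\eta)\to\lambda^{-1}(\xi)$ is onto, and $\xi$ determines $\eta$.
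\end{proof}

\subsection{Bertini theorems}
Let $Z$ be an irreducible $\IR$-variety.
\begin{itemize}
\item[(B1)] If $Z$ is geometrically irreducible and $q:Z\to\IA^k$ has image of dimension at least $2$, then $q^{-1}(\{g=0\})$ is geometrically irreducible for all affine forms $g$ in a non-empty Zariski open set \cite[Th\'eor\`eme 6.3]{Jou}.
\item[(B2)] For a non-constant regular function $f$ on $Z$, the field $\IR(f)$ is algebraically closed in $\IR(Z)$ if and only if all but finitely many fibers $f^{-1}(a)$, $a\in\IR$, are geometrically irreducible \cite[4.5.9, 9.7.8]{EGA}.
\end{itemize}

\section{Partial functions with algebraic preimages of lines}

Let $B\subset\IR^n$ be a ball and $F:D\to\IR^2$ a bounded continuous function on a dense subset $D$ of $B$. A line $\ell\subset\IR^2$ {\em cuts} an open set $N\subset B$ if $F(D\cap N)$ meets both open half-planes bounded by $\ell$. The lines cutting $N$ form an open subset of the manifold of all lines. Let $\Sigma(\ell)$ be the closed set of points of $B$ all of whose open neighborhoods are cut by $\ell$.

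\begin{theorem}\label{local}
Assume that
\begin{itemize}
\item[(a)] for each non-empty open $N\subset B$ the closure of $F(D\cap N)$ has non-empty interior;
\item[(b)] for each line $\ell$ some non-zero polynomial vanishes on $\Sigma(\ell)$.
\end{itemize}
Then for some ball $N\subset B$ the function $F|D\cap N$ extends to a Nash map $N\to\IR^2$.
\end{theorem}

The proof occupies the rest of this section. Let $\PP_d$ be the space of real polynomials of degree at most $d$ in $n$ variables.

\begin{claim}\label{cl:cut}
A line $\ell$ cuts a connected open set $N\subset B$ if and only if $N$ meets $\Sigma(\ell)$. If $\ell_j\to\ell$, $P_j\to P$ in $\PP_d$, and $P_j$ vanishes on $\Sigma(\ell_j)\cap N$, then $P$ vanishes on $\Sigma(\ell)\cap N$.
\end{claim}

\begin{proof}
Suppose that $N$ misses $\Sigma(\ell)$. For each of the two closed half-planes, consider the open set of points of $N$ near which $F$ stays in that half-plane. These two sets cover $N$ and are disjoint by (a). One of them is $N$, so $\ell$ does not cut $N$. The converse is clear.

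If $p\in\Sigma(\ell)\cap N$, then each small ball around $p$ is cut by $\ell_j$ for large $j$, and so contains a zero of $P_j$. Hence $P(p)=0$.
\end{proof}

For a ball $N\subset B$ let $A_d(N)$ be the set of lines $\ell$ such that some non-zero $P\in\PP_d$ vanishes on $\Sigma(\ell)\cap N$. It is closed, by Claim~\ref{cl:cut} and compactness of the unit sphere of $\PP_d$. Call $(N,\OO)$ a {\em $d$-pair} if $\OO\subset A_d(N)$ is a non-empty open set of lines cutting $N$. By (b) and Baire's theorem, every non-empty open set of lines cutting $N$ contains such a set $\OO$ for some $d$.

\begin{claim}\label{cl:cont}
$F$ extends continuously over some ball.
\end{claim}

\begin{proof}
Take a $d$-pair $(N,\OO)$ whose lines meet the interior of the closure of $F(D\cap N)$. For a non-empty open $\U\subset\OO$ let $I(\U)$ be the space of polynomials in $\PP_d$ that vanish on $N\cap\bigcap_{\ell\in\U}\Sigma(\ell)$. These spaces are non-zero and decrease as $\U$ shrinks. Replacing $\OO$ by a set $\U$ with $\dim I(\U)$ minimal, we may assume that they all coincide. Fix a non-zero $Q\in I(\OO)$.

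The union of the lines in $\OO$ is open and meets $F(D\cap N)$. So it contains $F(p_0)$ for some $p_0\in D\cap N$ with $Q(p_0)\ne0$. Choose a disc $\Delta$ around $F(p_0)$ and an arc of directions such that every line meeting $\Delta$ in one of these directions belongs to $\OO$. Any two distinct points of $\Delta$ are then strictly separated by a line of $\OO$.

Let $N'\subset N$ be a ball around $p_0$ on which $Q$ has no zeros and such that the closure of $F(D\cap N')$ lies in $\Delta$. Suppose that $F$ has two distinct limit values at some $p\in N'$. The lines of $\OO$ that strictly separate them form a non-empty open set $\U$, and $p\in\Sigma(\ell)$ for all $\ell\in\U$. Hence $Q(p)=0$, a contradiction. So $F$ has a limit at each point of $N'$.
\end{proof}

From now on we assume that $D=B$. The extension changes neither the cutting relation nor the sets $\Sigma(\ell)$. By (a) and compactness of closed balls, the image of every non-empty open set now has non-empty interior.

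\begin{claim}\label{cl:leaves}
After a permutation of the coordinates, there are
\begin{itemize}
\item a set $B_0=U\times J\subset B$, where $U$ is a ball in $\IR^{n-1}$ and $J$ is an open interval,
\item a ball $\V$ in an affine hyperplane $\HH\subset\PP_d\setminus\{0\}$, for some $d$,
\item a Nash function $\gamma:\V\times U\to J$,
\item a non-empty open set $\OO$ of lines and a continuous map $\OO\to\V$, $\ell\mapsto P_\ell$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item The zero set in $B_0$ of each $P\in\V$ is the graph of $\gamma(P,\cdot)$. Any element of $\PP_d$ vanishing on a non-empty open part of this graph is a scalar multiple of $P$.
\item For $\ell\in\OO$ the set $B_0\cap F^{-1}(\ell)$ is the graph of $\gamma(P_\ell,\cdot)$.
\end{enumerate}
\end{claim}

\begin{proof}
Take a $d$-pair $(N,\OO)$ with $d$ least possible. Then $d\ge1$. For a ball $N'\subset N$, the lines in $A_{d-1}(N')$ that cut $N'$ form a locally closed set with empty interior, hence a nowhere dense set. Choose $\ell_0\in\OO$ outside these sets for all balls $N'$ with rational center and radius. Then no non-zero polynomial of degree less than $d$ vanishes on a non-empty relatively open part of $\Sigma(\ell_0)\cap N$.

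Let $0\ne P_0\in\PP_d$ vanish on $\Sigma(\ell_0)\cap N$. It has degree $d$. It is irreducible: if $P_0=P'P''$ with factors of smaller degree, then $P'$ is non-zero at some point of $\Sigma(\ell_0)\cap N$, and $P''$ vanishes on this set near that point. Also, a non-zero partial derivative of $P_0$, say the last one, is non-zero at some $p_0\in\Sigma(\ell_0)\cap N$.

Choose $\HH$ through $P_0$. The products of two polynomials of given positive degrees, together with their limits, are the products of two polynomials of at most these degrees. So all polynomials in $\PP_d$ near $P_0$ are irreducible of degree $d$. The implicit function theorem now gives $\V\ni P_0$, $\gamma$, and $B_0$ with $p_0\in B_0\subset N$, satisfying the first part of (1). The second part holds because coprime polynomials have no common zero set of dimension $n-1$.

Observe that if $\ell$ cuts $B_0$ and $\Sigma(\ell)\cap B_0$ lies in one of these graphs, then it is the whole graph. Otherwise $B_0\setminus\Sigma(\ell)$ would be connected. It would also be dense in $B_0$ and hence cut by $\ell$, contrary to Claim~\ref{cl:cut}.

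For $\ell\in\OO$ choose $P_\ell\in\PP_d$ of norm one vanishing on $\Sigma(\ell)\cap N$. By Claim~\ref{cl:cut}, the observation, and (1), each limit point of $P_\ell$ as $\ell\to\ell_0$ is a multiple of $P_0$. After shrinking $\OO$ and rescaling, we may assume that every $\ell\in\OO$ cuts $B_0$ and that $P_\ell\in\V$. Then $\Sigma(\ell)\cap B_0$ is the graph of $\gamma(P_\ell,\cdot)$. The same limit argument shows that $P_\ell$ is continuous in $\ell$.

Clearly $\Sigma(\ell)\subset F^{-1}(\ell)$. Conversely, let $p\in B_0\cap F^{-1}(\ell)$. Each small ball around $p$ has a point mapped off $\ell$. So it is cut by parallels $\ell'$ arbitrarily close to $\ell$ and contains zeros of the polynomials $P_{\ell'}$. Hence $P_\ell(p)=0$, which proves (2).
\end{proof}

We call $B_0\cap F^{-1}(\ell)$ the {\em leaf} of $\ell\in\OO$. Put $r=\dim\HH$.

\begin{claim}\label{cl:int}
Every dense subset of a non-empty open part of the leaf of $\ell\in\OO$ contains points $p_1,\dots,p_r$ with the following property. There is a rational map $\rho$, regular at $(p_1,\dots,p_r)$, such that for all nearby tuples $\rho(p_1',\dots,p_r')$ is the only element of $\HH$ vanishing at all the points $p'_i$.
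\end{claim}

\begin{proof}
By Claim~\ref{cl:leaves}(1), the evaluations at the points of the dense subset span the annihilator of $P_\ell$ in $\PP_d^*$, which has dimension $r$. Choose a basis among them. The equations $P(p_i)=0$ on $\HH$ form a non-degenerate square linear system, and Cramer's rule gives $\rho$.
\end{proof}

We refer to such points $p_i$ as {\em interpolation points}.

The points of $B_0$ lying on leaves form a non-empty open set, so the image of this set has an interior point. Choose three lines of $\OO$ through that point, and affine coordinates in which they are $x=0$, $y=0$ and $y=x$. Take an open square $\Delta\subset F(B_0)$ around the origin such that all lines $x=a$, $y=b$, $y=x+c$ meeting $\Delta$ belong to $\OO$. Write
$$F=(u,v),\qquad\alpha(a)=P_{\{x=a\}},\qquad\beta(b)=P_{\{y=b\}}.$$

\begin{claim}\label{cl:inv}
We have $n\ge2$. For a suitable tuple $z'$ of $n-2$ coordinates, the map $\Psi=(u,v,z')$ is an open embedding of some ball $N_1\subset B_0\cap F^{-1}(\Delta)$. Its inverse has the form
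\begin{equation}\label{eq:s}
s(x,y,z')=S(\alpha(x),\beta(y),z'),
\end{equation}
where $S$ is a Nash map.
\end{claim}

\begin{proof}
For $p=(z,w)\in B_0\cap F^{-1}(\Delta)$ consider the analytic function
$$\varphi_p=\gamma(\alpha(u(p)),\cdot)-\gamma(\beta(v(p)),\cdot)$$
on $U$. It vanishes at $z$. It is not identically zero, because $\Delta\subset F(B_0)$ and so the two leaves differ. Hence $n\ge2$, and $\varphi_p$ has finite positive order at $z$. Let $k$ be the least value of this order, attained at a point $p_1$.

After renumbering, there is a partial derivative $\partial$ of order $k-1$ such that $\partial_{z_1}\partial\varphi_{p_1}$ is non-zero at the projection of $p_1$ to $U$. Write $z=(z_1,z')$. Near the values corresponding to $p_1$, the implicit function theorem solves the equation
$$\partial\gamma(P,z)=\partial\gamma(P',z)$$
as $z_1=\zeta(P,P',z')$ with $\zeta$ Nash. By the minimality of $k$, every $p=(z,w)$ satisfies this equation with $P=\alpha(u(p))$ and $P'=\beta(v(p))$. Moreover $w=\gamma(P,z)$. So $p=S(\alpha(u(p)),\beta(v(p)),z')$ on a ball $N_1$ around $p_1$, with $S$ Nash. In particular $\Psi$ is injective on $N_1$. It is open by invariance of domain.
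\end{proof}

Fix an open square $\Delta'\subset\Delta$ and a ball $U'\subset\IR^{n-2}$ with $\Delta'\times U'\subset\Psi(N_1)$. If $\ell\in\OO$ meets $\Delta'$, then $s((\ell\cap\Delta')\times U')$ is a non-empty open part of its leaf. Put $P(m,c)=P_{\{y=mx+c\}}$, and let $T$ be the interval of those $c$ for which the line $y=x+c$ meets $\Delta'$.

\begin{claim}\label{cl:diff}
The map $(m,c)\mapsto P(m,c)$ is differentiable at $(1,c_0)$ for every $c_0\in T$.
\end{claim}

\begin{proof}
Parallel lines have disjoint leaves. So for each $z\in U$ the continuous function $b\mapsto\gamma(\beta(b),z)$ is injective, and hence monotone. By Claim~\ref{cl:int}, $\beta$ is locally a regular function of finitely many such monotone functions. By Lebesgue's theorem, $\beta$ is differentiable almost everywhere.

We can therefore choose interpolation points $s(x_i,x_i+c_0,z_i')$ on the leaf of $y=x+c_0$ so that $\beta$ is differentiable at each $x_i+c_0$. For $(m,c)$ near $(1,c_0)$, formula (\ref{eq:s}) gives
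$$P(m,c)=\rho\Big(\big(S(\alpha(x_i),\beta(mx_i+c),z_i')\big)_{i\le r}\Big).$$
The chain rule finishes the proof.
\end{proof}

\begin{claim}\label{cl:rat}
For all $c$ in a dense subset $T'$ of $T$, the map $s$ is semialgebraic on $(\{y=x+c\}\cap\Delta')\times U'$.
\end{claim}

\begin{proof}
The map $c\mapsto P(1,c)$ is injective and everywhere differentiable on $T$. So its derivative is non-zero on a dense set $T'$. Fix $c\in T'$ and consider the polynomials $Q_1=\partial_mP(1,c)$ and $Q_2=\partial_cP(1,c)\neq 0$.

Let $p$ lie on the leaf of $y=x+c$. The line $y=mx+c-(m-1)u(p)$ passes through $F(p)$. So for $m$ near $1$ the polynomial $P(m,c-(m-1)u(p))$ vanishes at $p$. Differentiating at $m=1$ gives
$$Q_1(p)=u(p)\,Q_2(p).$$
The polynomial $Q_2$ is parallel to $\HH$, so it is not a multiple of $P(1,c)$. By Claim~\ref{cl:leaves}(1), it is non-zero on a dense part of the leaf, and there $u=Q_1/Q_2$. By continuity $u$ is semialgebraic on the whole leaf. The same then holds for $v=u+c$ and for $\Psi$. Inverting $\Psi$ gives the claim.
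\end{proof}

We can now finish the proof of Theorem~\ref{local}. Let $(a_0,b_0)$ be the center of $\Delta'$. On the leaf of $x=a_0$ choose interpolation points $s(a_0,a_0+c_i,z_i')$ with $c_i\in T'$. For $a$ near $a_0$ we have
$$\alpha(a)=\rho\big((s(a,a+c_i,z'_i))_{i\le r}\big),$$
which is semialgebraic by Claim~\ref{cl:rat}. Interpolation points of the form $s(b_0-c_i,b_0,z_i')$ show in the same way that $\beta$ is semialgebraic near $b_0$. By (\ref{eq:s}), $s$ is semialgebraic on a non-empty open set. Hence so are $\Psi$ and $F$, and $F$ is Nash on some ball. \qed

\section{The local structure of open maps between spaces of orderings}

Let $K,L$ be real function fields with $\td K\ge2$, and let $W$ be a model of $L$. Fix bounded non-constant generators $f=(f_1,\dots,f_k)$ of $K$ over $\IR$, and a model $V$ of $K$ on which they are regular. The map in the next lemma need not be a morphism.

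\begin{lemma}\label{l:loc}
Let $\theta:X(L)\to X(K)$ be continuous and open. Every non-empty open subset of $W(\IR)$ contains a non-empty connected open semialgebraic set $N$ for which there is an embedding $\iota:K\to\M(N)$ such that all $\iota(f_i)$ are Nash on $N$ and
\begin{equation}\label{eq:loc}
\theta^{-1}(H(g))\cap[N]=[\{p\in N:\iota(g)(p)>0\}]\quad\mbox{for all }g\in K^*.
\end{equation}
For a given $N$, at most one embedding satisfies {\rm(\ref{eq:loc})}.
\end{lemma}

\begin{proof}
Put $\Phi=(\hat f_1,\dots,\hat f_k)\circ\theta:X(L)\to\IR^k$. If $N\subset W(\IR)$ is non-empty, open and semialgebraic, then the open set $\theta([N])$ contains $[O]$ for some non-empty open semialgebraic $O\subset V(\IR)$. Hence
\begin{equation}\label{eq:big}
\Phi([N])\supset f(O).
\end{equation}

For $g\in K^*$ choose a semialgebraic set $S_g\subset W(\IR)$ with $[S_g]=\theta^{-1}(H(g))$. Let $D$ be the complement of the frontiers of the countably many sets $S_{f_i-a}$, $a\in\IQ$. It is dense by Baire's theorem. For $p\in D$ the set $X_p$ is contained in, or disjoint from, each $[S_{f_i-a}]$. So $\Phi$ has a constant value $u(p)$ on $X_p$.

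The bounded function $u:D\to\IR^k$ is continuous, because by compactness every neighborhood of $X_p$ contains $[N]$ for some neighborhood $N$ of $p$. By \S\ref{ss:ord}, $u(D\cap N)$ is dense in $\Phi([N])$ for every open semialgebraic $N$.

Work in a Nash chart inside the given open set. For each $i$ choose $j$ with $f_i,f_j$ algebraically independent, and put $F=(u_i,u_j)$. The map $(f_i,f_j)$ is a submersion on a dense open subset of $V(\IR)$, so (\ref{eq:big}) gives condition (a) of Theorem~\ref{local}. If $\ell$ is the line $ax+by+c=0$, then $\Sigma(\ell)$ lies in the frontier of $S_{af_i+bf_j+c}$. This frontier is semialgebraic and nowhere dense, which gives (b). Applying Theorem~\ref{local} for $i=1,\dots,k$ in successively smaller balls, we obtain a ball $N$ of the chart over which $u$ extends to a Nash map.

Let $P$ be a real polynomial in $k$ variables. If $P(f)=0$, then $P\circ\Phi=0$ and so $P(u)=0$. If $P(u)=0$ on $N$, then $P(f)=0$ by (\ref{eq:big}). Thus $f_i\mapsto u_i$ defines an embedding $\iota$.

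Let $g=P(f)\ne0$. If $p\in D\cap N$ and $P(u(p))>0$, then $X_p\subset\theta^{-1}(H(g))$. By density, the right side of (\ref{eq:loc}) is contained in the left. The same holds for $-g$, and the zero set of $P(u)$ is nowhere dense. This proves (\ref{eq:loc}) for polynomials in $f$, and hence for their quotients.

Finally, if two embeddings gave $g$ different values at some point, then (\ref{eq:loc}) would fail for one of them and $g-a$, with $a$ strictly between these values.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and \ref{main2}}\label{s:t12}

We keep the notation of the previous section and begin with Theorem~\ref{main2}.

\subsection{Open morphisms}\label{ss:hom}
Restriction of orderings along a finitely generated field extension is an open map \cite{ELW}. With Lemma~\ref{l:mono}, this proves the ``if'' part.

Conversely, let $\theta$ be an open morphism. For $g\in K^*$ choose $g^\theta\in L^*$ with $\theta^{-1}(H(g))=H(g^\theta)$. Take a pair $(N,\iota)$ from Lemma~\ref{l:loc}, identify $K$ with $\iota(K)$, and put $E=L(f_1,\dots,f_k)\subset\M(N)$. This is a finite extension of $L$.

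Let $Z$ be the affine variety with coordinate ring $\IR[W][f_1,\dots,f_k]$. It has morphisms
$$\pi:Z\to W,\qquad q=(f_1,\dots,f_k):Z\to\IA^k,$$
and $(\pi,q)$ is injective on complex points. After shrinking $W$ and $N$, we may assume that $\pi$ is finite \'etale and that $dq$ has rank $\td K\ge2$ everywhere. The Nash functions $\iota(f_i)$ define a section of $\pi$ over $N$, whose image $\tilde N$ is open in $Z(\IR)$. By (\ref{eq:loc}), for each $g\in K^*$ the function $gg^\theta$ is non-negative on $\tilde N$ wherever it is defined.

\begin{claim}\label{cl:glob}
Let $(N_1,\iota_1)$ be any pair given by Lemma~\ref{l:loc}, and let $h=(\iota_1(f_i))_{i\le k}$. If $z\in Z(\IR)$ and $\pi(z)\in N_1$, then $q(z)=h(\pi(z))$.
\end{claim}

\begin{proof}
Suppose not. Since $dq$ has rank at least $2$, there is $z_1\in\tilde N$ such that $q(z_1)$ is off the line through $q(z)$ and $h(\pi(z))$. Consider the affine forms $g$ on $\IR^k$ that vanish at $q(z)$ and $q(z_1)$. Each of the conditions
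$$g(h(\pi(z)))\ne0,\qquad d(g\circ q)_z\ne0,\qquad d(g\circ q)_{z_1}\ne0$$
excludes a proper linear subspace of these forms. Choose $g$ satisfying all three.

By (B1), a small perturbation of $g$ makes $Y=\{g\circ q=0\}$ irreducible. By the implicit function theorem, we can move $z$ and $z_1$ slightly so that they lie on $Y$ and the three conditions still hold. They are then smooth real points of $Y$.

Regard $g$ as the element $g(f)$ of $K$. It has order $1$ along $Y$. Since $gg^\theta\ge0$ near $z_1$, the order of $g^\theta$ along $Y$ is odd, by \S\ref{ss:ord}. So $g^\theta$ takes both signs in every neighborhood of $z$, and hence in every neighborhood of $\pi(z)$. But by (\ref{eq:loc}) its sign near $\pi(z)$ agrees, off a nowhere dense set, with the constant sign of $g\circ h$. This is a contradiction.
\end{proof}

The sets $N_1$ cover a dense open subset of $W(\IR)$ containing $N$. By Claim~\ref{cl:glob} and the injectivity of $(\pi,q)$, each point of this subset has at most one real preimage. Points of $N$ have exactly one. So $\deg\pi$ is odd, and every real point has a real preimage. Hence $E/L$ is monoreal.

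Claim~\ref{cl:glob} and (\ref{eq:loc}) also show that $gg^\theta>0$ on a dense subset of $Z(\IR)$ for each $g\in K^*$. So $gg^\theta$ is positive at every $\tau\in X(E)$, which means that $\theta(\tau|L)=\tau|K$.

For uniqueness, let $(E,\iota)$ and $(E',\iota')$ both induce $\theta$. Choose models of $E$ and $E'$ that are finite \'etale over the same $W$. Their degrees are odd, so both have real sections over a small ball $N$. These sections embed $E$ and $E'$ into $\M(N)$ over $L$, and the two resulting embeddings of $K$ satisfy (\ref{eq:loc}). They coincide by Lemma~\ref{l:loc}. If $E$ and $E'$ are generated by $L$ and the images of $K$, we obtain a unique isomorphism over $L$ taking $\iota$ to $\iota'$. This proves Theorem~\ref{main2}. \qed

\subsection{Isomorphisms}
We now prove Theorem~\ref{main1}.

(1)$\Rightarrow$(2). It suffices to check that $\lambda(H(f))\subset\lambda(H(g))$ implies $H(f)\subset H(g)$. If $H(f)\not\subset H(g)$, then $f(p)>0>g(p)$ at some point $p$ of a model. For $\sigma\in X_p$ the place $\lambda(\sigma)$ lies in $\lambda(H(f))$ and takes a negative value on $g$. So it is not in $\lambda(H(g))$.

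(2)$\Rightarrow$(3). Each non-empty clopen set contains a non-empty Harrison set, namely $H(\e^2-\|x-p\|^2)$ for a suitable point $p$ of an embedded model and a small $\e>0$. An order isomorphism between dense subsets of two Boolean algebras extends to an isomorphism of their completions. In our case this isomorphism matches the subalgebras generated by the Harrison sets, which are the algebras of all clopen sets. Stone duality gives a homeomorphism that matches the Harrison sets.

(3)$\Rightarrow$(4). Apply Theorem~\ref{main2} to an isomorphism $\theta:X(L)\to X(K)$. It gives a finite monoreal extension $E/L$ containing $K$. So $\td L\ge\td K\ge2$, and by symmetry the degrees are equal. Thus $E/K$ is finite. It is monoreal because $\theta$ is bijective.

(4)$\Rightarrow$(1) is Lemma~\ref{l:mono}. \qed

\section{Proof of Theorem~\ref{main3}}\label{s:t3}

Let $t$ be a Harrison map with $\theta_t$ open. Theorem~\ref{main2} gives a finite monoreal extension $E=LK$ of $L$. The homomorphism
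$$\e:K^*\to E^*/E^{*2},\qquad\e(f)=f\cdot t(f),$$
is trivial on $\IR^*$, and its values are positive at all orderings of $E$. We show first that $\e$ is trivial, and then that $E=L$.

Let $x,y\in K$ be algebraically independent. Choose a model $Z$ of $E$ on which $x$ is invertible and $\psi=(x,y):Z\to\IA^2$ is a smooth morphism. We identify affine forms on $\IA^2$ with elements of $K$. Call a non-constant real affine form $g$ {\em general} if it lies in the Zariski open set that (B1) provides for $\psi$, and $\psi(Z(\IC))$ meets every line $g=c$, $c\in\IC$. The second condition excludes only finitely many directions.

\begin{claim}\label{cl:w1}
Let $g_1$ be general, let $g_2$ be an affine form linearly independent of $g_1$ (possibly constant), and let $f=g_1/g_2$. Then $\e(f)$ is represented by an element of $\IR(f)$.
\end{claim}

\begin{proof}
Let $s\in E^*$ represent $\e(f)$. Let $Z_0\subset Z$ be a dense open subvariety on which $s$ and $g_2$ are invertible and $f$ is smooth. For all but finitely many $a\in\IR$, the form $g_1-ag_2$ lies in the set given by (B1), and the fiber $Y_a=\{f=a\}\subset Z_0$ is geometrically irreducible. By (B2), $\IR(f)$ is algebraically closed in $E$.

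Infinitely many of these fibers, with $a\ne0$, have real points. Fix one of them. The element $1-f/a$ has order $1$ along $Y_a$. The class $\e(1-f/a)$ is everywhere positive, so it has even order by \S\ref{ss:ord}. Hence a representative $w$ of $t(1-f/a)$ has odd order. Since $\langle f/a,1-f/a\rangle$ represents $1$, there are $e_1,e_2\in E$ with
$$(f/a)\,s\,e_1^2+w\,e_2^2=1.$$
The first summand is zero or has even order along $Y_a$, and the second is zero or has odd order. So the first summand has residue $1$. Thus $s$ is a square in $\IR(Y_a)$.

If $s$ is a square in $E$, there is nothing to prove. Otherwise the double cover of $Z_0$ with function field $E(\sqrt s)$ has infinitely many reducible fibers under $f$. By (B2), the algebraic closure $k'$ of $\IR(f)$ in $E(\sqrt s)$ is larger than $\IR(f)$. It is linearly disjoint from $E$ over $\IR(f)$. So $k'=\IR(f)(\sqrt r)$ for some $r\in\IR(f)$, and $E(\sqrt r)=E(\sqrt s)$. Hence $s\in rE^{*2}$.
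\end{proof}

\begin{claim}\label{cl:w2}
If $g_1$ is general and takes both signs on $Z(\IR)$, then $\e(g_1)=1$.
\end{claim}

\begin{proof}
Take a general form $g_2$ whose zero line is not parallel to that of $g_1$. By Claim~\ref{cl:w1}, the classes $\e(g_1)$, $\e(g_2)$, $\e(g_1/g_2)$ are represented by $r_1(g_1)$, $r_2(g_2)$, $r_3(g_1/g_2)$, where the $r_i$ are square-free real polynomials. The product of these three elements is a square in $E$.

Suppose that $r_1$ has a complex root $c\ne0$. Then the product has order $1$ along the line $g_1=c$. As $\psi$ is smooth and its image meets this line, the product has order $1$ along some divisor of $Z_\IC$. This is impossible for a square. So $\e(g_1)$ is represented by one of $\pm1$, $\pm g_1$. Among these only $1$ is everywhere positive.
\end{proof}

Claim~\ref{cl:w2} applies equally to the pair $(1/x,y/x)$ on the same model. If $g=ax+by+c$, then $g/x=c(1/x)+b(y/x)+a$. Take a triple $(a,b,c)$ with $b\ne0$ for which $g$ vanishes at a point of $Z(\IR)$. Perturb it so that $g$ and $g/x$ are general for the respective pairs. Both take both signs on $Z(\IR)$, so
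$$\e(x)=\e(g)\,\e(g/x)=1.$$
Every non-constant $x\in K$ has an algebraically independent partner $y$. Hence $\e$ is trivial, and in particular $K^*\subset L^*E^{*2}$.

Now take the models $\pi:Z\to W$ and the map $q$ of \S\ref{ss:hom}, and suppose that $\deg\pi>1$. Choose $z\in Z(\IR)$ and $z'\in Z(\IC)\setminus\{z\}$ with $\pi(z')=\pi(z)$. Then $q(z')\ne q(z)$. So there is a real affine form $g$ with
$$g(q(z))=0,\qquad d(g\circ q)_z\ne0,\qquad g(q(z'))\ne0.$$
Write $g\circ q=he^2$ with $h\in L^*$ and $e\in E^*$. The divisor of $h$ on $Z_\IC$ has a component of odd multiplicity through $z$. This divisor is pulled back under the \'etale map $\pi$, so it also has such a component through $z'$. But $g\circ q$ is a unit at $z'$, a contradiction. Hence $E=L$, and $t$ is induced by the embedding $K\subset L$.

This embedding is unique by Theorem~\ref{main2}. If $t$ is a Witt equivalence, then $\theta_t$ is a homeomorphism. The embeddings inducing $t$ and $t^{-1}$ are then mutually inverse, by uniqueness. \qed

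\section{Proof of Theorem~\ref{main4}}\label{s:t4}

\subsection{The underlying topological space}
Suppose that $X(K)$ and $X(L)$ are homeomorphic and $\td K>\td L$. Lemma~\ref{l:loc} excludes $\td K\ge2$. If $\td K=1$, then $X(K)$ is infinite while $X(L)$ is a point. So homeomorphic spaces have equal degrees.

Conversely, let $\td K=n\ge1$. Up to a set of smaller dimension, the real locus of a model is a finite disjoint union of sets semialgebraically homeomorphic to $(0,1)^n$ \cite[\S2.3]{BCR}. Identify these sets with parallel slabs of one cube. By \S\ref{ss:ord}, the algebra of clopen subsets of $X(K)$ depends only on $n$. This proves (1).

\subsection{Elliptic curves}
In the next lemma $R$ is $\IR$ or the field of real algebraic numbers, and $K_a=R(C_a)(t_1,\dots,t_{n-1})$.

\begin{lemma}\label{l:ell}
If $K_a$ and $K_b$ have a common finite monoreal extension $E$, then $C_a$ and $C_b$ are isogenous.
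\end{lemma}

\begin{proof}
Let $P\in C_b(K_b)\subset C_b(E)$ be the generic point. Let $P'\in C_b(K_a)$ be its trace, that is, the sum of its images under all $K_a$-embeddings of $E$ into an algebraic closure. Fix $\sigma\in X(K_a)$. Exactly one embedding has image in $R_\sigma$; let $P_\sigma$ be the corresponding point. The others contribute sums $Q+\bar Q$, which lie in $2C_b(R_\sigma)$ because $C_b(R_\sigma(i))$ is divisible.

The subgroup $2C_b(R_\sigma)$ has index two, and its complement is the oval $0\le x\le1$. (This is true over $\IR$, and hence over $R_\sigma$ by Tarski's principle.) So $P'$ lies on the oval exactly when $P_\sigma$ does. Both cases occur as $\sigma$ varies, since every ordering of $K_b$ extends to $E$. Thus $P'$ is a non-constant rational map from $C_a\times\IA^{n-1}$ to $C_b$. Such a map factors through $C_a$.
\end{proof}

Each isogeny class contains only countably many curves $C_a$. So (2) follows from Lemma~\ref{l:ell} and Theorem~\ref{main1}. The curve $C_2$ has complex multiplication, and $C_3$ does not, since $j(C_3)=21952/9$ is not an integer. This gives the last assertion of (3).

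\subsection{Surfaces over the real algebraic numbers}
Let $R$ be the field of real algebraic numbers. The description of clopen sets in \S\ref{ss:ord} holds over $R$, with semialgebraic sets defined over $R$. For a smooth irreducible projective surface $V\subset\IP^m$ over $R$ with real points, let $A(V)\subset H^1(V(\IR);\IZ/2)$ be the group of Stiefel--Whitney classes of the algebraic line bundles on $V$.

We use the following approximation fact. For an algebraic line bundle $\LL$, every smooth section of $\LL$ over $V(\IR)$ is a $C^1$-limit of sections $s/(x_0^2+\dots+x_m^2)^j$, where $s\in H^0(V,\LL(2j))$ has a smooth irreducible zero curve. To see this, expand the section in generators of a twist of $\LL$, and approximate the smooth coefficients by polynomials in the functions $x_ix_{i'}/\sum x_l^2$. Then enlarge $j$ and perturb $s$, using Bertini's theorem and the density of $R$ in $\IR$.

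\begin{lemma}\label{l:flex}
If there is a diffeomorphism $h:V(\IR)\to V'(\IR)$ with $h^*A(V')=A(V)$, then $R(V)$ and $R(V')$ have isomorphic spaces of orderings.
\end{lemma}

\begin{proof}
We argue by back-and-forth. A {\em position} consists of smooth projective models $V,V'$, a diffeomorphism $h$ as in the statement, and lists of distinct irreducible curves $Y_1,\dots,Y_r\subset V$ and $Y'_1,\dots,Y_r'\subset V'$ with real points. We require that $h(Y_i(\IR))=Y_i'(\IR)$ and that both unions have simple normal crossings at all real points. The components of $V(\IR)\setminus\bigcup Y_i$ are called {\em chambers}. The map $h$ gives an isomorphism between the finite Boolean algebras of unions of chambers.

This isomorphism matches the Harrison sets in these algebras. To see this, let $\chi$ be $1$ on a union of chambers and $-1$ on the other chambers. We claim that $\chi$ is the sign of a rational function if and only if, for each $i$, it changes sign across all or none of the arcs of $Y_i(\IR)$. Necessity follows by considering the order along $Y_i$. For sufficiency, let $s$ be the canonical section of the line bundle of the sum of the curves across which $\chi$ changes sign. Then $\chi s/|s|$ extends to a nowhere zero smooth section over $V(\IR)$. If $s'$ is a close algebraic approximation of it, then $s/s'$ has sign $\chi$. The criterion just proved is preserved by $h$.

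A position can be extended by two moves, starting on either side.

(i) {\em Blowing up a point $y\in V(R)$.} Adjust $h$ by an isotopy preserving each $Y_i'(\IR)$ so that $h(y)\in V'(R)$. This is possible because $R$-points are dense in every stratum. Blow up $y$ and $h(y)$, lift $h$, pass to strict transforms, and add the exceptional curves to the lists. The groups $A$ still correspond, since the Picard group of a blow-up is generated by pullbacks and the exceptional curve.

(ii) {\em Adding a curve $Y\subset V$ with real points that keeps the normal crossing condition.} Since $h^*A(V')=A(V)$, the canonical section defining $Y$ is carried by $h$ to a smooth section of an algebraic line bundle on $V'$. Approximate this section to obtain a smooth irreducible curve $Y'$. By transversality, an isotopy preserving each $Y_i'(\IR)$ moves $h(Y(\IR))$ onto $Y'(\IR)$. Adjust $h$ by it, and add $Y,Y'$ to the lists.

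The isotopies preserve each old chamber, so each move extends the previous isomorphism of finite algebras. By embedded resolution of curves on surfaces, finitely many moves turn any given Harrison set into a union of chambers. Only $R$-points have to be blown up, as normal crossings are required only at real points. Both fields are countable, so we can treat all their Harrison sets in turn. In the limit we get an isomorphism of the algebras of clopen sets that matches the Harrison sets.
\end{proof}

The real locus of $C_a$ consists of two circles, each containing $R$-points. The group $A(C_a\times\IP^1)$ is therefore generated by the pullbacks of $H^1(C_a(\IR);\IZ/2)$ and $H^1(\IP^1(\IR);\IZ/2)$. So any diffeomorphism $C_a(\IR)\to C_b(\IR)$, multiplied by the identity of $\IP^1(\IR)$, satisfies the hypothesis of Lemma~\ref{l:flex}. This completes the proof of Theorem~\ref{main4}. \qed

\section{Some Open Problems}

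Theorem~\ref{main4}(3) shows that Theorem~\ref{main1} does not transfer to all real closed fields.

\begin{problem}
For which real closed ground fields are conditions {\rm(3)} and {\rm(4)} of Theorem~\ref{main1} equivalent? Is uncountability sufficient?
\end{problem}

Theorem~\ref{main1} turns the classification of reduced Witt rings into a question about algebraic correspondences.

\begin{problem}
Let $V$ be a smooth projective real variety with $V(\IR)$ diffeomorphic to $S^n$. Do $\IR(V)$ and $\IR(x_1,\dots,x_n)$ have a common finite monoreal extension?
\end{problem}

\begin{problem}
Let $K,L$ be real function fields with $\td K\ge2$. Is a morphism $X(L)\to X(K)$ open whenever its image has non-empty interior?
\end{problem}

\end{document}
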